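\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tors}{\mathsf{tors}}
\renewcommand{\mod}{\mathop{\mathsf{mod}}\nolimits}
\renewcommand{\L}{\Lambda}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{Every Noetherian algebra is compatible}
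\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The torsion classes of a Noetherian $R$-algebra $\L$ are determined by their fibres over the prime ideals of $R$. Iyama and Kimura call $\L$ compatible if the families of fibres that occur are characterized by a condition on pairs of primes. They established this for path algebras of extended Dynkin quivers over certain rings of dimension at most two. We give a short, self-contained proof that it holds for every Noetherian algebra over every commutative Noetherian ring. The proof combines the semicontinuity of $\Hom$ with Noetherian induction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

Fix a commutative Noetherian ring $R$ and a \emph{Noetherian $R$-algebra} $\L$, meaning an $R$-algebra that is finite as a module over $R$. A basic example is the path algebra $RQ$ of a finite acyclic quiver $Q$. We study the poset $\tors\L$ of \emph{torsion classes}: the subcategories of $\mod\L$ that contain $0$ and are stable under quotients and extensions. For $\L=R$, these correspond to the specialization closed subsets of $\Spec R$ \cite{Gabriel,SW}. Our purpose is to describe $\tors\L$, for arbitrary $\L$, in terms of finite dimensional algebras.

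The framework is due to Iyama and Kimura \cite{IK}. Write $\kappa(\p)$ for the residue field at $\p\in\Spec R$, and put
\[
\L(\p):=\kappa(\p)\otimes_R\L,\qquad X(\p):=\kappa(\p)\otimes_RX,\qquad \cT(\p):=\{X(\p)\mid X\in\cT\}
\]
for $X\in\mod\L$ and $\cT\in\tors\L$. They showed that taking fibres is an embedding of posets
\[
\Phi_{\rm t}:\tors\L\longrightarrow\bT_R(\L):=\prod_{\p\in\Spec R}\tors\L(\p),\qquad \cT\mapsto(\cT(\p))_\p.
\]
To describe its image, they associate with primes $\p\supseteq\q$ and $\cU\in\tors\L(\p)$ the class
\[
{\rm r}_{\p\q}(\cU):=\{\kappa(\q)\otimes_{R_\p}Z\mid Z\in\mod\L_\p,\ \kappa(\p)\otimes_{R_\p}Z\in\cU\},
\]
and call $(\cX^\p)_\p\in\bT_R(\L)$ \emph{compatible} when $\cX^\q\subseteq{\rm r}_{\p\q}(\cX^\p)$ for all $\p\supseteq\q$. The image of $\Phi_{\rm t}$ consists of compatible elements. If it contains all of them, the algebra $\L$ is itself called \emph{compatible}. This leads to their question.

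\begin{que}[\cite{IK,IK3}]\label{que}
Which Noetherian algebras are compatible?
\end{que}

Compatibility was known when $R$ is semilocal of dimension one \cite[Theorem 1.5]{IK}, under certain finiteness conditions from silting theory \cite[Theorem 4.13]{IK}, and for path algebras of Dynkin quivers \cite[Theorem 4.1]{IK2}. The work closest to ours is \cite{IK3}, whose main theorem reads as follows.

\begin{thm}[{\cite[Theorem 1.2]{IK3}}]\label{thm-IK}
Suppose that $R_\p$ is regular whenever $\p$ has height at most one, and that the primes of height two in $R$ are finite in number. If $Q$ is an acyclic quiver of extended Dynkin type, then $RQ$ is compatible, and $\Phi_{\rm t}$ identifies $\tors RQ$ with the poset of compatible elements of $\bT_R(RQ)$.
\end{thm}

The proof in \cite{IK3} rests on an analysis of the torsion classes of tame hereditary algebras, together with exceptional $\mathbb{Z}Q$-modules, silting theory, the derived Auslander--Reiten translation, and reverse filtrations over discrete valuation rings. We give a proof that uses only basic commutative algebra. It needs no hypothesis on $R$ or on the algebra, and so it also settles Question \ref{que}.

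\begin{thm}\label{thm-main}
Every Noetherian algebra $\L$ over a commutative Noetherian ring $R$ is compatible, and $\Phi_{\rm t}$ is an isomorphism of posets
\[
\tors\L\simeq\{(\cX^\p)_\p\in\bT_R(\L)\mid \cX^\q\subseteq{\rm r}_{\p\q}(\cX^\p)\mbox{ for all }\p\supseteq\q\}.
\]
\end{thm}

Theorem \ref{thm-IK} is a special case, with $\L=RQ$.

To explain the proof, let $(\cX^\p)_\p$ be compatible, and say that $\p$ is \emph{bad} for $X\in\mod\L$ if $X(\p)\notin\cX^\p$. Given $M\in\cX^\q$, we must find a module $X$ with $X(\q)\simeq M$ and no bad primes. Compatibility only lets us avoid one prime at a time. The gap is bridged by a finiteness theorem.

\begin{thm}[Theorem \ref{thm-closed}]
For each $X\in\mod\L$, there are finitely many bad primes such that every bad prime contains one of them.
\end{thm}

Thus the specialization closure of the set of bad primes is Zariski closed. Passing to a suitable submodule of $X$ makes this closed set smaller, and Noetherian induction finishes the proof.

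The plan of lifting $M$ and then correcting the bad fibres by passing to a submodule comes from \cite[Proposition 3.34]{IK} and \cite{IK3}, where the correction is made along a finite closed subset of $\Spec R$. It is reminiscent of Langton's modifications of families of sheaves \cite{Langton}. Our other tools are classical: the scheme of representations of an algebra (see \cite{Procesi}) and the semicontinuity of $\Hom$ on it (see \cite[Lemma 4.3]{CBS}). To our knowledge, Theorem \ref{thm-closed} and its use in a Noetherian induction are new.

Section \ref{sec-pre} contains preliminaries, for which we claim no novelty. They are proved in full, so that no result of \cite{IK,IK2,IK3} is assumed. Theorem \ref{thm-closed} is proved in subsection \ref{subsec-closed}, and Theorem \ref{thm-main} in subsection \ref{subsec-proof}.

\medskip
\noindent{\bf Conventions.}
Modules are left modules, and $\mod\L$ is the category of finitely generated ones. Subcategories are full, and we always close them under isomorphisms. We put $\cT^\perp:=\{F\in\mod\L\mid\Hom_\L(\cT,F)=0\}$. Supports are taken over $R$, and $V(\p)$ is the set of primes containing $\p$. Sets of primes are ordered by inclusion.

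\section{Preliminaries on Noetherian algebras}\label{sec-pre}

\subsection{Basic results}

For $X,Y\in\mod\L$ and an arbitrary $\L(\p)$-module $N$, we have the standard isomorphisms
\begin{align}
\Hom_{\L_\p}(X_\p,Y_\p)&\simeq\Hom_\L(X,Y)_\p,\label{eq-loc}\\
\Hom_{\L(\p)}(X(\p),N)&\simeq\Hom_\L(X,N).\label{eq-adj}
\end{align}

A \emph{lattice} in $M\in\mod\L_\p$ is a finitely generated $\L$-submodule $X\subseteq M$ with $X_\p=M$. Any finite set of generators of $M$ generates a lattice. If $M\in\mod\L(\p)$, then each lattice $X$ in $M$ is killed by $\p$, so $X(\p)\simeq M$ and $\Supp X\subseteq V(\p)$.

Let $\cT\in\tors\L$. Each $X\in\mod\L$ is a Noetherian module, and hence has a largest submodule $t_\cT X$ belonging to $\cT$. Since $\cT$ is stable under quotients and extensions, $X/t_\cT X\in\cT^\perp$. The following lemma locates the support of this quotient.

\begin{lem}\label{lem-support}
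Let $\cT\in\tors\L$ and $X\in\mod\L$. If $\p$ is a minimal element of $\Supp(X/t_\cT X)$, then $X(\p)\notin\cT(\p)$.
\end{lem}

\begin{proof}
Put $F:=X/t_\cT X$. The $R_\p$-module $F_\p$ is non-zero of finite length, so there is a largest $i\ge0$ with $\p^iF_\p\neq0$. Choose $a\in\p^i$ with $aF_\p\neq0$. Multiplication by $a$ kills $\p F_\p$, and so induces a non-zero morphism $F(\p)\to F_\p$. If $X(\p)\simeq Z(\p)$ for some $Z\in\cT$, then the composite
\[
Z_\p\twoheadrightarrow Z(\p)\simeq X(\p)\twoheadrightarrow F(\p)\longrightarrow F_\p
\]
is non-zero. By \eqref{eq-loc}, this contradicts $\Hom_\L(Z,F)=0$.
\end{proof}

We can now recover the properties of $\Phi_{\rm t}$ quoted in the introduction.

\begin{prop}[{\cite[Theorem 3.16, Proposition 3.20]{IK}}]\label{prop-embedding}
Let $\cT,\cT'\in\tors\L$.
\begin{enumerate}[\rm(a)]
\item $\cT(\p)\in\tors\L(\p)$ for each $\p\in\Spec R$.
\item $\cT'\subseteq\cT$ if and only if $\cT'(\p)\subseteq\cT(\p)$ for all $\p\in\Spec R$.
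\item The element $(\cT(\p))_\p$ is compatible.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We show that $\cT(\p)$ equals the torsion class
\[
\{M\in\mod\L(\p)\mid\Hom_{\L_\p}(M,F_\p)=0\mbox{ for all }F\in\cT^\perp\}.
\]
For $Z\in\cT$, the quotient $Z(\p)$ of $Z_\p$ lies in this class by \eqref{eq-loc}. Conversely, let $M$ lie in it, and take a lattice $X$ in $M$. The surjection $M=X_\p\to(X/t_\cT X)_\p$ must vanish. Thus $t_\cT X$ is also a lattice in $M$, and $M\in\cT(\p)$.

(b) The ``only if'' part is clear. For the converse, let $X\in\cT'$. By Lemma \ref{lem-support}, the support of $X/t_\cT X$ has no minimal element. Hence it is empty, and $X\in\cT$.

(c) For $\p\supseteq\q$ and $Z\in\cT$, the $\L_\p$-module $Z_\p$ witnesses $Z(\q)\in{\rm r}_{\p\q}(\cT(\p))$.
\end{proof}

\subsection{The method of generic matrices}\label{subsec-generic}

Fix an integer $d\geq1$. We place the $d$-dimensional modules over all the fibres of $\L$ in a single family.

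Write $\L=R\langle y_1,\dots,y_m\rangle/I$, and let $Y_1,\dots,Y_m$ be $d\times d$ matrices whose entries are independent commuting variables. Let $A$ be the polynomial ring over $R$ in these variables, modulo the entries of the matrices $f(Y_1,\dots,Y_m)$ for $f\in I$. Then $A$ is Noetherian, and $y_i\mapsto Y_i$ defines a morphism of $R$-algebras $\rho:\L\to{\rm M}_d(A)$.

Let $\pi:\Spec A\to\Spec R$ be the natural map. For $P\in\Spec A$, we regard
\[
U_P:=\kappa(P)^d
\]
as a $\L$-module through $\rho$. The map $R\to\kappa(P)$ factors through $\kappa(\pi(P))$, so $U_P$ is a $\L(\pi(P))$-module, not necessarily finitely generated.

\begin{lem}\label{lem-family}
The family $(U_P)_{P\in\Spec A}$ has the following properties.
\begin{enumerate}[\rm(a)]
\item Each $\L(\p)$-module $F$ of dimension $d$ over $\kappa(\p)$ is isomorphic to some $U_P$ with $\pi(P)=\p$.
\item For each $X\in\mod\L$, the set
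\[
C(X):=\{P\in\Spec A\mid\Hom_\L(X,U_P)\neq0\}
\]
is Zariski closed.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The matrices of $y_1,\dots,y_m$ in a basis of $F$ define a morphism of $R$-algebras $A\to\kappa(\p)$. Its kernel $P$ satisfies $\pi(P)=\p$. The induced embedding $\kappa(P)\to\kappa(\p)$ is onto, because the image of $R$ generates the field $\kappa(\p)$. Hence $U_P\simeq F$.

(b) Present $X$ by generators $x_1,\dots,x_b$ and relations $\sum_j\lambda_{ij}x_j=0$ for $1\le i\le a$. The block matrix $(\rho(\lambda_{ij}))_{i,j}$ has entries in $A$, and $\Hom_\L(X,U_P)$ is the kernel of the map $\kappa(P)^{bd}\to\kappa(P)^{ad}$ that it induces. This kernel is non-zero exactly when $P$ contains all minors of size $bd$.
\end{proof}

\section{Torsion classes of Noetherian algebras}\label{sec-tors}

In this section, $(\cX^\p)_\p\in\bT_R(\L)$ is a fixed compatible element. For $\p\in\Spec R$, put
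\[
\cT^\p:=\{Z\in\mod\L\mid Z(\p)\in\cX^\p\}.
\]
This is a torsion class, since $\kappa(\p)\otimes_R-$ is right exact. For $X\in\mod\L$, we denote the set of bad primes and its specialization closure by
\[
B(X):=\{\p\in\Spec R\mid X(\p)\notin\cX^\p\}\quad\mbox{and}\quad W(X):=\bigcup_{\p\in B(X)}V(\p).
\]

\subsection{Properties of compatible elements}\label{subsec-closed}

We first restate compatibility in terms of $\L$-modules.

\begin{lem}\label{lem-compatible}
We have $\cX^\q\subseteq\cT^\p(\q)$ for all $\p,\q\in\Spec R$.
\end{lem}

\begin{proof}
Let $M\in\cX^\q$. We need $Z\in\mod\L$ with $Z(\q)\simeq M$ and $Z(\p)\in\cX^\p$. If $\p\supseteq\q$, compatibility provides $Z'\in\mod\L_\p$ with $\kappa(\q)\otimes_{R_\p}Z'\simeq M$ and $\kappa(\p)\otimes_{R_\p}Z'\in\cX^\p$, and we let $Z$ be a lattice in $Z'$. If $\p\not\supseteq\q$, we let $Z$ be a lattice in $M$, so that $Z(\p)=0$.
\end{proof}

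The next result is the heart of the proof.

\begin{thm}\label{thm-closed}
For each $X\in\mod\L$, there is a finite subset $S\subseteq B(X)$ such that every prime in $B(X)$ contains a member of $S$. In particular, $W(X)=\bigcup_{\q\in S}V(\q)$ is Zariski closed.
\end{thm}

\begin{proof}
Suppose that $X$ is generated by $n$ elements over $R$, and apply subsection \ref{subsec-generic} with $d:=n!$. Since $A$ is Noetherian, the closed set $C(X)$ has finitely many minimal elements $P_1,\dots,P_s$. We show that
\[
S:=B(X)\cap\{\pi(P_1),\dots,\pi(P_s)\}
\]
has the required property.

Let $\p\in B(X)$. The quotient of $X(\p)$ by its largest submodule in $\cX^\p$ has dimension between $1$ and $n$. A suitable direct sum $F$ of copies of this quotient therefore has dimension $d$, and it satisfies
\begin{equation}\label{eq-F}
\Hom_\L(X,F)\neq0\quad\mbox{and}\quad\Hom_{\L(\p)}(\cX^\p,F)=0.
\end{equation}
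By Lemma \ref{lem-family}(a), we have $F\simeq U_P$ for some $P$ with $\pi(P)=\p$. Then $P\in C(X)$, so $P\supseteq P_i$ for some $i$. The prime $\q:=\pi(P_i)$ is contained in $\p$, and it remains to check that $\q\in B(X)$.

Suppose instead that $X(\q)\in\cX^\q$. By Lemma \ref{lem-compatible}, there is $Z\in\mod\L$ with $Z(\q)\simeq X(\q)$ and $Z(\p)\in\cX^\p$. Since $U_{P_i}$ is a $\L(\q)$-module, \eqref{eq-adj} gives
\[
\Hom_\L(Z,U_{P_i})\simeq\Hom_\L(X,U_{P_i})\neq0.
\]
Thus $P_i\in C(Z)$. As $C(Z)$ is closed by Lemma \ref{lem-family}(b), we get $P\in C(Z)$. This means that $\Hom_{\L(\p)}(Z(\p),F)\neq0$, contrary to \eqref{eq-F}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}\label{subsec-proof}

All that is left is a Noetherian induction on $W(X)$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-embedding}, $\Phi_{\rm t}$ embeds $\tors\L$ into the poset of compatible elements. It therefore suffices to show that $(\cX^\p)_\p=\Phi_{\rm t}(\cT)$ for the torsion class
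\[
\cT:=\bigcap_{\p\in\Spec R}\cT^\p=\{X\in\mod\L\mid W(X)=\emptyset\}.
\]
The inclusion $\cT(\q)\subseteq\cX^\q$ holds by definition. For the opposite inclusion, let $M\in\cX^\q$. By Theorem \ref{thm-closed} and since $\Spec R$ is a Noetherian space, we can choose a lattice $X$ in $M$ for which $W(X)$ is minimal. As $X(\q)\simeq M$ and $\Supp X\subseteq V(\q)$, every prime in $B(X)$ strictly contains $\q$. Hence $\q\notin W(X)$.

Suppose that $W(X)\neq\emptyset$. Take a minimal element $\p$ of $W(X)$, and put
\[
Y:=t_{\cT^\p}X.
\]
If $\fr$ is a minimal element of $\Supp(X/Y)$, then $X(\fr)\notin\cT^\p(\fr)$ by Lemma \ref{lem-support}, and so $\fr\in B(X)$ by Lemma \ref{lem-compatible}. Thus $\Supp(X/Y)\subseteq W(X)$, that is,
\[
Y_\fr=X_\fr\quad\mbox{for all }\fr\notin W(X).
\]
In particular, $Y$ is a lattice in $M$, and $B(Y)\subseteq W(X)$. Moreover $\p\notin B(Y)$, because $Y\in\cT^\p$. The set $W(X)\setminus\{\p\}$ is specialization closed by the minimality of $\p$, so
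\[
W(Y)\subseteq W(X)\setminus\{\p\}.
\]
This contradicts the choice of $X$. Hence $W(X)=\emptyset$, so $X\in\cT$ and $M\simeq X(\q)\in\cT(\q)$.
\end{proof}

\begin{thebibliography}{IK3}

\bibitem[CBS]{CBS}
W.~Crawley-Boevey, J.~Schr\"oer,
\emph{Irreducible components of varieties of modules},
J. Reine Angew. Math. 553 (2002), 201--220; arXiv:math/0103100.

\bibitem[G]{Gabriel}
P.~Gabriel,
\emph{Des cat\'egories ab\'eliennes},
Bull. Soc. Math. France 90 (1962), 323--448.

\bibitem[IK1]{IK}
O.~Iyama, Y.~Kimura,
\emph{Classifying subcategories of modules over Noetherian algebras},
Adv. Math. 446 (2024); arXiv:2106.00469.

\bibitem[IK2]{IK2}
O.~Iyama, Y.~Kimura,
\emph{Schur roots and tilting modules of acyclic quivers over commutative rings},
arXiv:2504.02371.

\bibitem[IK3]{IK3}
O.~Iyama, Y.~Kimura,
\emph{Torsion classes of extended Dynkin quivers over commutative rings},
arXiv:2303.02928.

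\bibitem[L]{Langton}
S.~G.~Langton,
\emph{Valuative criteria for families of vector bundles on algebraic varieties},
Ann. of Math. (2) 101 (1975), 88--110.

\bibitem[P]{Procesi}
C.~Procesi,
\emph{Finite dimensional representations of algebras},
Israel J. Math. 19 (1974), 169--182.

\bibitem[SW]{SW}
D.~Stanley, B.~Wang,
\emph{Classifying subcategories of finitely generated modules over a Noetherian ring},
J. Pure Appl. Algebra 215 (2011), 2684--2693.

\end{thebibliography}

\end{document}
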